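# A Few Chunks Suffice: Polynomial-Size Interval Strategies in One-Counter Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-counter stochastic games are finite turn-based stochastic games whose transitions update an integer counter. They include one-counter Markov decision processes (OC-MDPs), stochastic energy games and solvency games. Ajdarów, Main, Novotný and Randour proposed to control OC-MDPs with *interval strategies*, which see only the current state and the interval containing the counter. Such a strategy is concise only if it has few intervals, whereas the known near-optimal strategies may use exponentially many.

We prove that polynomially many intervals suffice, even against an adversary and even when counter updates are written in binary. For termination (with or without a counter bound) and state-reachability (without one), each player has a pure interval strategy that is $\varepsilon$-optimal from every configuration and has size polynomial in the input and in $1/\varepsilon$. We also show that $\varepsilon$-approximations of the value have polynomial-size certificates that can be checked in polynomial time. For inverse-polynomial precision, this replaces the nondeterministic exponential-time bound of Brázdil, Brožek, Etessami and Kučera by $\mathsf{NP}\cap\mathsf{coNP}$.

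## 1 Introduction

A *stochastic game* describes a system that faces both an adversary and chance. At each step, the owner of the current state picks an action, and the next state is drawn at random. A *Markov decision process* (MDP) is a game with a single player. The goal of synthesis is a strategy that satisfies a given objective with high probability. To serve as a controller, this strategy must also have a short description.

**One-counter games.** Adding a counter to a finite game yields a basic class of infinite-state systems [5, 7]. The counter may stand for wealth, energy, a queue length or the time left. We study *termination*, which asks that the counter be exhausted, and *state-reachability*, which asks that a target state be visited before the play stops.

Exact analysis is difficult already with one player. The threshold problem for termination is at least as hard as the positivity problem for linear recurrence sequences [17]. Optimal play is $\mathsf{EXPTIME}$-hard even if the counter only decreases [3]. In solvency games, which have a single controlled state, optimal strategies need not be eventually constant [4], or even ultimately periodic [14].

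**Interval strategies.** Ajdarów, Main, Novotný and Randour [1] respond by restricting the strategies. An interval strategy cuts the counter values into intervals and uses one decision rule per interval. They show that verification, and realisability with a number of intervals given in unary, are in $\mathsf{PSPACE}$ for OC-MDPs.

This leaves open how much is lost by insisting on few intervals. Brázdil, Brožek, Etessami and Kučera [6] approximate termination values in exponential time for OC-MDPs and in nondeterministic exponential time for games, and they ask for better bounds. Their strategies are interval strategies, but use a separate rule for each counter value up to an exponential threshold.

**Our contributions.** We prove the following for termination, bounded or not, and for unbounded state-reachability. Weights and counter bounds are written in binary.

- Both players have pure interval strategies of size polynomial in the input and $1/\varepsilon$ that are $\varepsilon$-optimal from all configurations (Theorem 9).
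- The value can be approximated within $\varepsilon$ by guessing and checking a certificate in time polynomial in the input and $1/\varepsilon$ (Theorem 10).

| | Brázdil et al. [6] | This work |
|---|---|---|
| Counter updates | $-1,0,1$ | binary integers |
| Number of intervals | exponential | polynomial (Thm. 9) |
| Value approximation in games | nondeterministic exponential time | $\mathsf{NP}\cap\mathsf{coNP}$ (Thm. 10) |

*Table 1. Bounds for inverse-polynomial $\varepsilon$. The bounds of [6] depend on $\varepsilon$ only through $\log(1/\varepsilon)$, and we do not improve them for exponentially small $\varepsilon$.*

Both results come from a compression theorem for value functions (Theorem 8). The Bellman operator commutes with shifts of the counter and with increasing affine changes of the payoff. The orbits of one-parameter groups of such symmetries are exponential curves. Along one of these curves, an action that is good at a single counter value can be reused on a whole interval.

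We use this to raise a lower bound $U$ on the value $V$, one *patch* at a time. The difficulty is to find a curve that fits between $U$ and a transformed copy of $V$, in all states at once and on a window that is not too small. Nothing is known about the two functions except that they are monotone. We find the curve by a pigeonhole argument (Theorem 6): there is a two-parameter family of ways to make $V$ touch $U$, but only a one-dimensional set of points at which they can touch.

**Impact.** For these objectives, the concise strategies of [1] lose almost nothing against arbitrary strategies. Theorem 9 also covers stochastic energy games, solvency games, and reachability games with a horizon in binary.

The results have limits. Our polynomials have large degree, which we have not tried to reduce. We give no deterministic polynomial-time algorithm; the problem includes approximating finite simple stochastic games and solving energy games. Finally, the objective must be monotone in the counter. This excludes bounded state-reachability as defined in [1], and selective termination, for which Theorem 9 is false (Example 1).

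**Related work.** Dantam and Mayr [13] extend the approximation result of [6] to energy-parity games. Chatterjee and Ibsen-Jensen [10] study the memory required in finite-horizon games. Our treatment of very large counter values (Lemma 2) adapts the linear-programming and martingale argument of [6] to binary weights.

Several of our tools come from the theory of viscosity solutions: Perron's method, comparison at a point of contact, and sup- and inf-convolutions [12]. Counting contact points is inspired by the error estimates of Caffarelli and Souganidis [9] for non-convex elliptic equations. The link between exponential utilities and stationary strategies goes back to Howard and Matheson [16]. Rounding monotone functions to staircases is standard in approximation schemes [15]. We use no theorem from these four works.

**Outline.** Section 2 fixes the definitions. Section 3 deals with very large counter values and very long plays. Section 4 proves the touching theorem, and Section 5 derives the compression theorem from it. Strategies are constructed in Section 6 and certificates in Section 7.

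## 2 Preliminaries

**One-counter stochastic games.** A game $\mathcal G$ has a finite set $Q$ of $n$ states, each owned by one of two players, High and Low. Each state $q$ has a finite non-empty set of actions. An action $a$ of $q$ has a rational distribution $\delta(q,a)$ over $Q$ and a weight $w(q,a)\in\mathbb Z$. We write $\|\mathcal G\|$ for the size of $\mathcal G$, with numbers in binary, and $p_{\min}$ for its least positive probability.

A *configuration* is a pair $(q,k)\in Q\times\mathbb Z$. Playing $a$ there leads to $(q',k+w(q,a))$ with probability $\delta(q,a)(q')$. Strategies may use the history and randomisation. OC-MDPs are the games with a single player and weights in $\{-1,0,1\}$.

**Objectives.** A play stops when it first meets a *final* configuration.

- For *termination*, we are given a bound $r\in\mathbb N_{>0}\cup\{\infty\}$. The final configurations are those with $k\le0$ or $k\ge r$. Low wins the plays that stop with $k\le0$, and High wins all others.
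- For *state-reachability*, we are given $T\subseteq Q$, and $r=\infty$. The final configurations are those with $q\in T$ or $k\le0$. High wins the plays that stop in $T$, and Low wins all others.

For termination, we set $T=\emptyset$.

**Values.** Fix a player, called the *protagonist*. Let $\mathrm{Val}(q,k)$ be the supremum of the winning probabilities that the protagonist can guarantee from $(q,k)$. A strategy is *$\varepsilon$-optimal* if it guarantees $\mathrm{Val}-\varepsilon$ from every configuration.

For a function $f$ on configurations, consider the expectations $\sum_{q'}\delta(q,a)(q')f(q',k+w(q,a))$. Let $\mathsf Bf(q,k)$ be their maximum over $a$ if the protagonist owns $q$, and their minimum otherwise. We use three standard facts about finitely branching reachability games [8]:

- The values of the two players sum to $1$.
- $\mathrm{Val}=\mathsf B\,\mathrm{Val}$ at non-final configurations.
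- If the protagonist loses infinite plays, then $\mathrm{Val}$ is the pointwise limit, as $m\to\infty$, of the values for winning within $m$ steps.

**Interval strategies.** A pure *counter-oblivious* strategy $\sigma$ picks one action in each state of the protagonist. We write $\mathsf B_\sigma$ for $\mathsf B$ with each maximum replaced by the choice of $\sigma$.

A pure *interval strategy* consists of a partition of $\{k:0<k<r\}$ into finitely many intervals and one pure counter-oblivious strategy per interval. These are the pure open-ended interval strategies of [1]. Interval bounds are written in binary.

**The limit game.** When $r=\infty$, we also use a finite game on $Q$ that has no counter. For state-reachability, High wins it by visiting $T$. For termination, High wins it if the total weight has $\liminf>-\infty$. Let $\nu(q)$ be its value for High.

Both players have pure counter-oblivious strategies that are optimal in the limit game from every state. This is shown in [11] for reachability and in [5] for the second condition; larger weights reduce to unit weights by subdividing transitions.

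**Monotonicity.** When the protagonist is Low, we negate all weights and counter values. With this convention, the final configurations won by the protagonist are upward closed in the counter, and those lost are downward closed. A sequence of states and actions that wins from $(q,k)$ therefore also wins from $(q,k+1)$. Hence $\mathrm{Val}$ is *monotone*, that is, non-decreasing in $k$ for each $q$.

**Example 1.** Selective termination, which asks to terminate in a given state, is not monotone. Let $q$ have two actions of weight $0$, leading to $e$ and to $o$. Let $e$ and $o$ lead to each other with weight $-1$, and let the goal be to terminate in $e$. The value at $(q,k)$ is $1$ for $0<k<r$, but the right action depends on the parity of $k$. For $\varepsilon<1/2$, no $\varepsilon$-optimal strategy can put two consecutive counter values in the same interval. ◁

**Arcs.** An *arc* is a real function with derivative $x\mapsto\beta e^{\mu x}$, where $\beta\ge0$ and $\mu\in\mathbb R$. By Rolle's theorem, two distinct arcs agree at no more than two points.

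From now on, we fix $\varepsilon\le1/100$ with $1/\varepsilon\in\mathbb N$.

## 3 Baselines and discounting

This section prepares the input of the compression theorem. Section 3.1 gives a simple lower bound on the value that is accurate up to a large shift of the counter. Section 3.2 deals with the player who cannot afford to play forever.

### 3.1 Baselines

A *baseline of lag $H$* is a monotone function $Y\colon Q\times\mathbb Z\to[0,1]$ such that $Y\le\mathrm{Val}$, with equality at final configurations, and
$$\mathrm{Val}(q,k)\le Y(q,k+H)+\varepsilon\quad\text{for all }(q,k).\tag{1}$$
Given $H$, a configuration $(q,k)$ is *inner* if it is not final and $|k|<H$.

**Lemma 2.** One can compute in polynomial time an integer $H\ge1$, equal to $r$ if $r$ is finite and at most $2^{\mathrm{poly}(\|\mathcal G\|)}/\varepsilon$ otherwise, with the following property. Each player has a baseline $Y$ of lag $H$ and a pure counter-oblivious strategy $\sigma_0$ such that:

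1. each $Y(q,\cdot)$ is the maximum of at most three arcs restricted to intervals;
2. $\mathrm{Val}\le Y+\varepsilon$ outside the inner configurations;
3. $Y\le\mathsf B_{\sigma_0}Y$ at non-final configurations, and $\sigma_0$ guarantees a winning probability of at least $Y$.

Each player also has a piecewise constant baseline of lag $H$ that satisfies Items 1 and 2 and is computable in polynomial time from $\nu$.

*Proof.* In this proof we do not negate the counter for Low. Let $\mathbf 1_i$ be the indicator of the final configurations won by player $i$. If $r$ is finite, take $Y=\mathbf 1_i$ and any $\sigma_0$. Assume now that $r=\infty$, and let each player's $\sigma_0$ be optimal in the limit game.

For Low, take $Y=\max(\mathbf 1_{\mathrm{Low}},1-\nu)$. Item 3 holds because $\sigma_0$ preserves $1-\nu$, and a win for Low in the limit game is a win in the counter game. In particular, the value for High is at most $\nu$.

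For High, let $S=T\cup\{q:\nu(q)=0\}$. Let $E$ be the set of state-action pairs $(q,a)$ with $q\notin S$ that are compatible with $\sigma_0$. Given $h\in\mathbb R^Q$ and $e=(q,a)\in E$, consider the random variable
$$X_e=w(q,a)+h(q')-h(q),\qquad q'\sim\delta(q,a).$$
We claim that, for some integer $K=2^{\mathrm{poly}(\|\mathcal G\|)}$, there is an $h$ with $|h|,|X_e|\le K$ such that every $e$ satisfies $X_e\equiv0$ or $\mathbb E X_e\ge1/K$.

Call $\varphi\in\mathbb R_{\ge0}^E$ a *circulation* if $\sum_e\varphi(e)\,\mathbb EX_e$ does not depend on $h$, and call this constant its weight. A non-zero circulation is a stationary measure for some randomised counter-oblivious strategy of Low. Its support thus splits into recurrent classes that avoid $S$. Since $\sigma_0$ is optimal, Low cannot win the limit game almost surely in such a class. For state-reachability, there is therefore no such class. For termination, no such class has total weight with $\liminf=-\infty$ almost surely.

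It follows that no circulation has negative weight. By Farkas' lemma, the linear system $(\mathbb EX_e\ge0)_{e\in E}$ has a solution $h$.

Suppose that $\mathbb EX_e=0$ for all solutions. By duality, $e$ lies in the support of a circulation of weight $0$. For any solution $h$, all pairs in this support have expectation $0$. On the class of $e$, the total weight plus $h$ is then a martingale with bounded increments. If $X_e\not\equiv0$, this martingale almost surely does not converge, so its $\liminf$ is $-\infty$, a contradiction. Thus $X_e\equiv0$.

For each remaining $e$, take a solution of polynomial bit-size with $\mathbb EX_e>0$. The average of these solutions proves the claim. If there is no such $e$, any solution of polynomial bit-size does.

Let $f(q,k)=\exp(-(k+h(q)-K)/K^3)$. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, we have $\mathbb E\exp(-X_e/K^3)\le1$ for all $e\in E$. Also, $f\ge1$ when $k\le0$. So $Y=\max(\mathbf 1_{\mathrm{High}},\nu-f)$ equals the value at final configurations and satisfies $Y\le\mathsf B_{\sigma_0}Y$ elsewhere.

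Optional stopping now shows that $\sigma_0$ guarantees $Y$. For termination, this is because High wins infinite plays. For state-reachability, it is because the play almost surely stops or reaches a state with $\nu=0$, where $Y=0$.

Let $H=2K+K^3/\varepsilon$, so that $f\le\varepsilon$ for $k\ge H$. For such $k$, the value for High lies in $[\nu-\varepsilon,\nu]$. All configurations with $k\le0$ are final. These two facts give (1) and Item 2 for both players.

For the last statement, replace $\nu-f$ by the function equal to $\nu-\varepsilon$ for $k\ge H$ and to $0$ otherwise. ∎

### 3.2 Discounting

A protagonist who loses infinite plays has to make progress, and not just preserve the value. We enforce this with a discount factor of polynomial bit-size.

**Lemma 3.** Assume that the protagonist loses infinite plays, and let $Y$ be a baseline of lag $H$. Let $\gamma=2\varepsilon^4p_{\min}^n/(3nH^2)$. There is a monotone function $V$ with
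$$\max(Y,\mathrm{Val}-5\varepsilon)\le V\le\mathrm{Val}$$
such that $V+2\gamma\le\mathsf BV$ wherever $V>Y+4\varepsilon$.

*Proof.* For $\theta<1$, let $V_\theta$ be the unique bounded function equal to $Y$ at final configurations and to $\max(Y,\theta\,\mathsf BV_\theta)$ elsewhere. Value iteration from $Y$ shows that $V_\theta$ is monotone and that $Y\le V_\theta\le\mathrm{Val}$. Moreover, $V_\theta\to\mathrm{Val}$ pointwise as $\theta\to1$.

By (1), the limits of $\mathrm{Val}(q,\cdot)$ and $Y(q,\cdot)$ at $\pm\infty$ differ by at most $\varepsilon$. So $\mathrm{Val}>Y+2\varepsilon$ holds at only finitely many configurations, and some $V'=V_{\theta'}$ satisfies $V'\ge\mathrm{Val}-2\varepsilon$ everywhere. It remains to replace $\theta'$ by an explicit factor.

Define the monotone function
$$f(q,k)=\max_{0\le j\le H}\big(V'(q,k-j)+\varepsilon j/H\big).$$
Call $(q,k)$ *open* if $f(q,k)>Y(q,k)+2\varepsilon$. At an open configuration, a maximising $j$ satisfies $V'(q,k-j)>Y(q,k)+\varepsilon$. Hence $(q,k)$ is not final, $j<H$ by (1), and $V'<\mathsf BV'$ at $(q,k-j)$. Consequently,
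$$f(q,k)<\mathsf Bf(q,k)\qquad\text{and}\qquad f(q,k+1)\ge f(q,k)+\varepsilon/H.$$

Let the protagonist play actions attaining $\mathsf Bf$ until the first time $\tau$ at which the configuration is not open. Then $f$ is a non-negative submartingale, and each step increases it strictly with probability at least $p_{\min}$. Among $n+1$ configurations, two share a state. So, with probability at least $p_{\min}^n$, a block of $n$ steps reaches time $\tau$ or increases $f$ by at least $\varepsilon/H$.

The expected squared increments of $f$ over all blocks sum to at most $(1+\varepsilon)^2$, and only one block reaches $\tau$. Therefore $\mathbb E\tau\le M:=3nH^2/(\varepsilon^2p_{\min}^n)$.

Take $\theta=1-\varepsilon/M$ and $V=V_\theta$. Against an opponent who minimises the expectation of $V$ at each step, $\theta^tV$ is a supermartingale. Thus
$$V\ge\mathbb E[\theta^\tau Y_\tau]\ge\mathbb E[f_\tau]-2\varepsilon-(1-\theta)\mathbb E\tau\ge f-3\varepsilon\ge\mathrm{Val}-5\varepsilon,$$
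where $Y_\tau$ and $f_\tau$ denote values at time $\tau$. Where $V>Y+4\varepsilon$, we have $V=\theta\,\mathsf BV$, so $\mathsf BV-V\ge4\varepsilon(1-\theta)=2\gamma$. ∎

## 4 Touching monotone functions

This section does not involve the game. We fix an integer $H\ge1$ and monotone functions $U,V\colon Q\times\mathbb Z\to[0,1]$ such that
$$V(q,k)\le U(q,k+H)+2\varepsilon\ \text{ everywhere},\qquad V>U+20\varepsilon\ \text{ somewhere}.\tag{2}$$
Let
$$\ell=\lceil\log_2(H+1)\rceil,\qquad\eta=\frac{c_*\varepsilon}{n\ell},\qquad\Delta=\eta^{31},$$
where $c_*>0$ is a sufficiently small absolute constant. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and independent of $c_*$.

Section 4.1 defines a two-parameter gap between $U$ and $V$. Section 4.2 finds a curve of parameters along which this gap is almost concave at some point. Section 4.3 translates this back to $U$ and $V$.

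### 4.1 The gap function

Let $\tilde V=V+\varepsilon V^2$ and $\tilde U=U-\varepsilon U^2$. Both are monotone. For $j\in\mathbb N$, let
$$F(j)=\sup_{q,k}\big(\tilde V(q,k)-\tilde U(q,k+j)\big).$$
The function $F$ is non-increasing, with $F(0)>20\varepsilon$ and $F(2^\ell-1)\le4\varepsilon$. Follow the sequence $F(2^i-1)$ until it first drops below $12\varepsilon$. One of these at most $\ell$ steps decreases it by at least $8\varepsilon/\ell$. So there is a power of two $R$ with
$$F_1:=F(R-1)\ge12\varepsilon,\qquad F(2R-1)\le F_1-10\eta.\tag{3}$$

We measure the counter in units of $R$ and regularise both functions. Let $P(t)=\eta t-200\min(t,0)^2$ and $N(t)=200\max(t,0)^2$. For $x,y\in\mathbb R$, let
$$\hat V(q,y)=\max\{\tilde V(q,k)+P(y-k/R):k\in\mathbb Z,\ y-k/R\le3\},$$
$$\hat U(q,x)=\min\{\tilde U(q,l)+N(x-(l+1)/R):l\in\mathbb Z\}.$$
Note that $0\le\hat U\le1$. On the rectangle $\mathcal R=[\frac12,1]\times[1,1+\eta]$, define the *gap*
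$$D(j,c)=\sup_{q,y}\big(\hat V(q,y)-c\,\hat U(q,y+j)\big).$$
A *contact* for $(j,c)$ is a pair $(q,y)$ attaining this supremum, together with indices $k$ and $l$ attaining $\hat V(q,y)$ and $\hat U(q,y+j)$. Its *slope* is $p=P'(y-k/R)$.

**Lemma 4.** Every $(j,c)\in\mathcal R$ has a contact. Every contact satisfies the following, where $x=y+j$.

1. We have $\eta\le p\le41$, $\ l-k+1\ge0.3R$ and $V(q,k)-U(q,l)\ge9\varepsilon$.
2. The point $y$ lies in a union of $O(1/\eta)$ intervals of length $O(1)$ that depends on $q$ but not on $(j,c)$.
3. For $|h|\le1$,
$$\hat V(q,y+h)=\hat V(q,y)+ph+O(h^2),\qquad\hat U(q,x+h)=\hat U(q,x)+\tfrac pc\,h+O(h^2).$$
4. For all $(j',c')\in\mathcal R$,
$$D(j',c')\ge D(j,c)-p(j'-j)-200(j'-j)^2-(c'-c)\hat U(q,x).$$
In particular, $D$ is $O(1)$-Lipschitz.

*Proof.* Taking $y=k/R$ and $l=k+R-1$ shows that $D(j,c)\ge F_1-\eta$.

Consider any $(q,y)$ at which the expression defining $D(j,c)$ is at least $F_1-2\eta$. Let $k$ and $l$ be optimal indices, and put $\xi=y-k/R$ and $\rho=y+j-(l+1)/R$. As $c\ge1$,
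$$F_1-5\eta\le\tilde V(q,k)-\tilde U(q,l)-200\min(\xi,0)^2-200\max(\rho,0)^2.\tag{4}$$
This forces $\xi\ge-0.1$ and $\rho\le0.1$. Hence $(l-k+1)/R=\xi+j-\rho\ge0.3$, and so $l\ge k$. By (3) and (4), we also have $l-k<2R-1$, which gives $\xi<2$. Item 1 follows from these bounds and (4).

Since $l\ge k$, we have $\tilde V(q,k-2R)-\tilde U(q,l)\le F_1-10\eta$. Together with (4), this gives
$$\tilde V(q,k)-\tilde V(q,k-2R)\ge5\eta.$$
The function $\tilde V(q,\cdot)$ is bounded and monotone, so only $O(1/\eta)$ such $k$ can be pairwise at distance at least $2R$. This proves Item 2. It also confines $(q,k,l)$ to a finite set and $y$ to a compact set, so the supremum is attained.

Now take a contact and $|h|\le1$. Since $\xi+h\le3$, we may reuse the indices $k$ and $l$. With the maximality of $(q,y)$, we obtain
$$ph-200h^2\le\hat V(q,y+h)-\hat V(q,y)\le c\big(\hat U(q,x+h)-\hat U(q,x)\big)\le cN'(\rho)h+400h^2.$$
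Thus $cN'(\rho)=p$, and Item 3 follows. For Item 4, evaluate the expression defining $D(j',c')$ at $(q,x-j')$ and use the first inequality above. ∎

### 4.2 An almost concave direction

For a given $\lambda\in\mathbb R$, write $\chi(s)=\int_0^se^{-\lambda t}\,dt$. We use that $\lambda\chi(s)=1-e^{-\lambda s}$, that $\chi(t+s)=\chi(t)+e^{-\lambda t}\chi(s)$, and that $|\chi(s)-s|\le|\lambda|s^2$ when $|\lambda s|\le1$.

The next lemma is the source of our polynomial bounds. We find two parameter pairs with almost the same contact. On the exponential curve joining them, the suitably normalised gap has the same value and almost the same slope at both ends. It therefore cannot be uniformly convex in between.

**Lemma 5.** There are $(j_0,c_0)\in\mathcal R$, $\lambda=O(1/\eta)$ and $\beta_0\in\mathbb R$ such that, for all $|s|\le\Delta$, the point $(j_0+s,c_0e^{-\lambda s})$ lies in $\mathcal R$ and
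$$D(j_0+s,c_0e^{-\lambda s})\le D(j_0,c_0)+\beta_0\chi(s)+2\eta^4s^2.$$

*Proof.* A grid of mesh $\eta^9$ in $\mathcal R$ has $\Omega(\eta^{-17})$ points. Choose a contact for each. By Lemma 4(2), the pairs $(q,y)$ fall into $O(n\eta^{-16})$ cells, each consisting of a state and an interval of length $\eta^{15}$. As $n\eta\le c_*$, two distinct grid points $(j_1,c_1)$ and $(j_2,c_2)$ have contacts in the same state $q$ with $|y_1-y_2|\le\eta^{15}$. Let $L=j_2-j_1\ge0$, let $p_1,p_2$ be the slopes, and put $\hat v_i=\hat V(q,y_i)$.

Apply each expansion of Lemma 4(3) from the first contact to the second and back. If the two points coincide, use uniqueness of the derivative instead. We obtain
$$|\hat v_1-\hat v_2|=O(\eta^{15}),\qquad|p_1-p_2|=O(\eta^{15}),\qquad\Big|\frac{p_1}{c_1}-\frac{p_2}{c_2}\Big|=O(L+\eta^{15}).$$
Since $p_1\ge\eta$, it follows that $|c_1-c_2|=O((L+\eta^{15})/\eta)$. The two grid points are distinct, so $L\ne0$, and hence $L\ge\eta^9$. Let $\lambda=\ln(c_1/c_2)/L$. Then $\lambda=O(1/\eta)$ and $|\lambda|L\le\eta$.

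For $t\in[0,L]$, write $D(t)=D(j_1+t,c_1e^{-\lambda t})$. This function is $O(1/\eta)$-Lipschitz. Let $\beta=(D(L)-D(0))/\chi(L)=O(1/\eta)$ and
$$J(t)=D(t)-\beta\chi(t)+\eta^4t(L-t).$$
Then $J(0)=J(L)$, and $J$ is $O(1/\eta)$-Lipschitz.

At a contact, we have $c\,\hat U(q,x)=\hat V(q,y)-D(j,c)$. So Lemma 4(4) gives, for $0\le s\le L$,
$$J(s)\ge J(0)+m_1s-O(\eta^{-2})s^2,\qquad J(L-s)\ge J(L)-m_2s-O(\eta^{-2})s^2,$$
where
$$m_1=\lambda(\hat v_1-D(0))-p_1-\beta+\eta^4L,\qquad m_2=\lambda(\hat v_2-D(L))-p_2-\beta e^{-\lambda L}-\eta^4L.$$
By the choice of $\beta$, we have $\lambda(D(L)-D(0))=\beta(1-e^{-\lambda L})$. Therefore
$$m_1-m_2=\lambda(\hat v_1-\hat v_2)-(p_1-p_2)+2\eta^4L\ge2\eta^{13}-O(\eta^{14})\ge\eta^{13}.$$
Hence $m_1\ge\eta^{13}/2$ or $-m_2\ge\eta^{13}/2$. Taking $s=\eta^{16}$ shows that $\max J\ge J(0)+\eta^{29}/4$. By the Lipschitz bound, a maximiser $t_0$ of $J$ is at distance $\Omega(\eta^{30})\ge\Delta$ from both $0$ and $L$.

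For $|s|\le\Delta$, the inequality $J(t_0+s)\le J(t_0)$ reads
$$D(t_0+s)\le D(t_0)+\beta e^{-\lambda t_0}\chi(s)-\eta^4(L-2t_0)s+\eta^4s^2.$$
Replacing $s$ by $\chi(s)$ in the linear term costs at most $\eta^4L|\lambda|s^2\le\eta^4s^2$. The lemma follows with $(j_0,c_0)=(j_1+t_0,c_1e^{-\lambda t_0})$. ∎

### 4.3 The touching theorem

For reals $\lambda$ and $b$, let
$$\Phi_s(z)=e^{\lambda s}z+b\int_0^se^{\lambda t}\,dt.$$
This is the flow of the differential equation $z'=\lambda z+b$. Each $\Phi_s$ is an increasing affine map, and $\Phi_s\circ\Phi_t=\Phi_{s+t}$.

**Theorem 6.** Assume (2). There are a configuration $(q_0,k_0)$, integers $R\ge1$ and $d>R\Delta-1$, and reals $\alpha\in[0.9,1.1]$, $b\in[\eta/2,50]$ and $\lambda=O(1/\eta)$ with the following properties. Let $v_0=V(q_0,k_0)$ and $u_0=U(q_0,k_0+d)$. Then $v_0-u_0\ge9\varepsilon$. Moreover, for all configurations $(q,k)$ and all reals $|s|\le\Delta$, writing $Z=V(q,k)-v_0$, we have
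$$U(q,k+d+\lceil Rs\rceil)\ge u_0+\Phi_s(\alpha Z)+\eta^4(Z^2+s^2).\tag{5}$$

*Proof.* Take $(j_0,c_0)$, $\lambda$ and $\beta_0$ from Lemma 5. Choose a contact $(q_0,y_0)$ for $(j_0,c_0)$, with indices $k_0,l_0$ and slope $p$. Let $d=l_0-k_0$ and $\hat u=\hat U(q_0,y_0+j_0)$. The claims on $d$ and on $v_0-u_0$ follow from Lemma 4(1).

Lemmas 4(4) and 5 bound $D(j_0+s,c_0e^{-\lambda s})$ from below and from above, for both signs of $s$. Their first-order terms must agree, so $\beta_0=\lambda c_0\hat u-p$.

Fix $(q,k)$ and $s$. Let $y=y_0+(k-k_0)/R$ and $l=k+d+\lceil Rs\rceil$. Using the indices $k$ and $l$, and the fact that $N$ is non-decreasing, we get
$$\hat V(q,y)\ge\hat V(q_0,y_0)+\tilde V(q,k)-\tilde V(q_0,k_0),$$
$$\hat U(q,y+j_0+s)\le\hat u+\tilde U(q,l)-\tilde U(q_0,l_0).$$
Substituting these bounds into Lemma 5 yields
$$c_0e^{-\lambda s}\big(\tilde U(q,l)-\tilde U(q_0,l_0)\big)\ge\tilde V(q,k)-\tilde V(q_0,k_0)+p\chi(s)-2\eta^4s^2.$$
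Let $X=U(q,l)-u_0$. The two differences above equal $(1-2\varepsilon u_0)X-\varepsilon X^2$ and $(1+2\varepsilon v_0)Z+\varepsilon Z^2$ respectively. Set
$$\alpha=\frac{1+2\varepsilon v_0}{c_0(1-2\varepsilon u_0)},\qquad b=\frac{p}{c_0(1-2\varepsilon u_0)}.$$
These numbers lie in the stated ranges, and the last inequality implies
$$X\ge\Phi_s(\alpha Z)+\tfrac\varepsilon2(X^2+Z^2)-3\eta^4s^2.\tag{6}$$

Suppose that (5) fails. Then (6) gives $\frac\varepsilon4(X^2+Z^2)<4\eta^4s^2$. Thus $s\ne0$ and $|X|,|Z|\le4\eta^{3/2}|s|$. The same two inequalities give $|X-\Phi_s(\alpha Z)|=O(\eta^4s^2)$. Hence
$$b\,\Big|\int_0^se^{\lambda t}\,dt\Big|=\big|\Phi_s(\alpha Z)-\alpha e^{\lambda s}Z\big|=O(\eta^{3/2}|s|).$$
The left-hand side is at least $\eta|s|/4$, a contradiction. ∎

## 5 Compressing value functions

We return to the game and fix a protagonist. For the whole section, we fix $H\ge1$, $\gamma\ge0$ and monotone functions $Y\le V$ with values in $[0,1]$. Let $C$ be the set of configurations where $V>Y+4\varepsilon$. We assume that
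$$V(q,k)\le Y(q,k+H)+\varepsilon\ \text{ everywhere},\qquad V+2\gamma\le\mathsf BV\ \text{ on }C.\tag{7}$$
Comparing limits at $\pm\infty$ shows that $C$ is finite. We keep $\eta$ and $\Delta$ from Section 4 and set $\kappa=\eta^{70}$.

Section 5.1 shows how to raise a lower bound on $V$ by $\kappa$ using one counter-oblivious strategy. Section 5.2 repeats this step and then discards all but polynomially many of the strategies.

### 5.1 Patches

A *patch* $G$ consists of a pure counter-oblivious strategy $\sigma_G$ and, for each state $q$, a strictly increasing arc $G(q,\cdot)$ restricted to a finite, possibly empty, interval $I_q\subseteq\mathbb Z$. We set $G=-\infty$ outside these intervals.

The patch built below plays in state $q$ as if the counter had a fixed value $k_q$. The flow $\Phi$ accounts for the difference between $k_q$ and the true counter.

**Lemma 7.** Let $U\ge0$ be monotone with $Y-\kappa\le U\le V$, and assume that $V>U+20\varepsilon$ somewhere. There is a patch $G$ such that:

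1. $G+\gamma\le\mathsf B_{\sigma_G}\max(G,U)$ and $G\le V$;
2. $G(q,\max I_q)<U(q,1+\max I_q)$ whenever $I_q\ne\emptyset$;
3. $G\le U$ outside $C$, and $G\ge U+\kappa$ at some configuration.

*Proof.* The functions $U$ and $V$ satisfy (2), so Theorem 6 applies. For a triple $(q,k,x)\in Q\times\mathbb Z\times\mathbb Z$, call $s=(x-k-d)/R$ its *offset*. Let $Z(q,k)=V(q,k)-v_0$ and
$$g(q,k,x)=u_0+\kappa+\Phi_s(\alpha Z(q,k)).$$
The triple is *active* if $|s|\le\Delta$ and $g(q,k,x)>U(q,x)$. By (5), every active triple satisfies
$$|s|<\eta^{33},\qquad|Z(q,k)|<\eta^{33},\qquad g(q,k,x)=u_0+O(\eta^{33}).\tag{8}$$
Since $d>R\Delta-1$, the condition $|s|\le\Delta$ implies $x\ge k$. For an active triple, monotonicity and $v_0-u_0\ge9\varepsilon$ then give $V-U>8\varepsilon$ at both $(q,k)$ and $(q,x)$. Both configurations therefore lie in $C$, and there are finitely many active triples.

*Definition of the patch.* If $q$ occurs in no active triple, let $I_q=\emptyset$. Otherwise, among the $k$ that occur with $q$ in an active triple, let $k_q$ maximise $\Phi_{-k/R}(\alpha Z(q,k))$. The group law of $\Phi$ gives
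$$g(q,k,x)\le g(q,k_q,x)\quad\text{for all such }k\text{ and all }x.\tag{9}$$
Let $I_q=\{x:|x-k_q-d|\le\eta^{33}R\}$, and let $G(q,x)=g(q,k_q,x)$ on $I_q$. If the protagonist owns $q$, let $\sigma_G(q)$ attain $\mathsf BV(q,k_q)$. The remaining choices of $\sigma_G$ are arbitrary.

Write $z_q=\alpha Z(q,k_q)=O(\eta^{33})$. The map $s\mapsto\Phi_s(z_q)$ has derivative $(b+\lambda z_q)e^{\lambda s}>0$, so $G(q,\cdot)$ is a strictly increasing arc. Moreover, $\Phi_\Delta(z_q)\ge\eta^{32}/5$ and $\Phi_{-\Delta}(z_q)\le-\eta^{32}/5$. If $s'$ is the offset of $(q,k_q,x)$, we deduce that
$$s'<-\Delta\ \Longrightarrow\ g(q,k_q,x)\le u_0+\kappa-\eta^{32}/5,\tag{10}$$
$$s'>\Delta\ \Longrightarrow\ U(q,x)\ge u_0+\eta^{32}/5.\tag{11}$$
For (11), we used (5) at $s=\Delta$ and the monotonicity of $U$.

*Claim.* Every triple with offset in $[-\Delta,\Delta]$ satisfies $g(q,k,x)\le\max(G,U)(q,x)$.

This is clear if the triple is not active, so assume that it is. Let $s'$ be the offset of $(q,k_q,x)$. The case $s'<-\Delta$ is excluded by (8), (9) and (10). The case $s'>\Delta$ is excluded by (8), (11) and $g(q,k,x)>U(q,x)$. So $|s'|\le\Delta$, and $(q,k_q,x)$ is active by (9). Then $x\in I_q$ by (8), and (9) proves the claim.

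*Item 1.* Let $x\in I_q$, and let $s$ be the offset of $(q,k_q,x)$. Let $a$ be $\sigma_G(q)$ if the protagonist owns $q$, and any action otherwise. Write $w=w(q,a)$.

All triples $(q',k_q+w,x+w)$ have the same offset $s$. At a fixed offset, $g$ is an affine function of $V$ with slope $\alpha e^{\lambda s}\ge1/2$. Since $(q,k_q)\in C$, assumption (7) and the claim give
$$G(q,x)+\gamma\le\sum_{q'}\delta(q,a)(q')\,g(q',k_q+w,x+w)\le\sum_{q'}\delta(q,a)(q')\max(G,U)(q',x+w).$$
Also, $G(q,x)=u_0+O(\eta^{33})\le V(q,k_q)\le V(q,x)$.

*Item 2.* Let $x=1+\max I_q$. The offset of $(q,k_q,x)$ exceeds $\eta^{33}$. If it exceeds $\Delta$, use (11). Otherwise, the triple is not active by (8), so $U(q,x)\ge g(q,k_q,x)>G(q,x-1)$.

*Item 3.* If $G(q,x)>U(q,x)$, then $(q,k_q,x)$ is active, so $(q,x)\in C$. Finally, $g(q_0,k_0,k_0+d)=u_0+\kappa$ and $U(q_0,k_0+d)=u_0$. The claim gives $G(q_0,k_0+d)\ge u_0+\kappa$. ∎

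### 5.2 The compression theorem

Lemma 7 may have to be applied exponentially many times. However, each patch depends on the others only through $U$, and we keep $U$ a staircase with few steps. One patch per step is then enough.

**Theorem 8.** Assume (7). There is a set of at most $n/\kappa$ patches such that the pointwise maximum $W$ of $Y$ and these patches satisfies:

1. $V-20\varepsilon\le W\le V$;
2. $W=Y$ outside $C$;
3. $G+\gamma\le\mathsf B_{\sigma_G}W$ for every patch $G$ in the set.

*Proof.* Start with $U=\kappa\lfloor Y/\kappa\rfloor$. While $V>U+20\varepsilon$ somewhere, take a patch $G$ from Lemma 7 and replace $U$ by $\max(U,\kappa\lfloor G/\kappa\rfloor)$. The new function is at most $V$ by Lemma 7(1), and it is monotone by Lemma 7(2).

By Lemma 7(3), each round changes $U$ only on the finite set $C$ and raises it by at least $\kappa$ somewhere. So the process stops. Let $U$ now denote the final function, which satisfies $U\ge V-20\varepsilon$. Since $U$ has only grown, Items 1 and 2 of Lemma 7 hold for this $U$ and every patch produced.

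For each state $q$ and each multiple $u$ of $\kappa$ in $(0,1]$, consider the finite set
$$X_{q,u}=\{x:Y(q,x)<U(q,x)=u\}.$$
If it is non-empty, some patch $G$ satisfies $G(q,\min X_{q,u})\ge u$, and we keep one such patch. Every $x>\max I_q$ has $U(q,x)>G(q,\max I_q)\ge u$. Hence $X_{q,u}\subseteq I_q$, and $G(q,\cdot)\ge u$ on all of $X_{q,u}$.

We have kept at most $n/\kappa$ patches, and the resulting $W$ satisfies $U\le W\le V$. This gives Item 1 and, with Lemma 7(1), Item 3. Outside $C$, every patch is at most $\kappa\lfloor Y/\kappa\rfloor\le Y$, which gives Item 2. ∎

## 6 Concise near-optimal strategies

Our strategy follows, at each configuration, whichever of the baseline and the patches is highest. It needs no memory, and it changes rule only where two arcs cross or a domain ends.

**Theorem 9.** Consider a one-counter stochastic game with binary weights, and either the termination objective with $r\in\mathbb N_{>0}\cup\{\infty\}$ or a state-reachability objective with $r=\infty$. For every $\varepsilon>0$, each player has an $\varepsilon$-optimal pure interval strategy such that:

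- if $r$ is finite, the number of intervals is polynomial in $n$, $\log r$ and $1/\varepsilon$;
- if $r=\infty$, the number of intervals and the bit-size of their bounds are polynomial in $\|\mathcal G\|$ and $1/\varepsilon$.

*Proof.* We build a $25\varepsilon$-optimal strategy, which suffices after rescaling $\varepsilon$. Take $H$, $Y$ and $\sigma_0$ from Lemma 2. If the protagonist wins infinite plays, let $V=\mathrm{Val}$ and $\gamma=0$. Otherwise, take $V$ and $\gamma>0$ from Lemma 3. In both cases (7) holds, and Theorem 8 gives a function $W$ with $\mathrm{Val}-25\varepsilon\le W\le\mathrm{Val}$.

Order the patches arbitrarily. Where $W=Y$, the strategy $\sigma$ plays $\sigma_0$. Elsewhere, it plays $\sigma_G$ for the first patch $G$ that attains $W$.

*Size.* For a fixed state, $W$ is the maximum of $O(n/\kappa)$ arcs restricted to intervals. Their endpoints and crossings cut $\mathbb Z$ into $O(n^2/\kappa^2)$ intervals on which the choice of $\sigma$ is constant. The common refinement over all states has $O(n^3/\kappa^2)$ intervals, which is polynomial in $n$, $\log H$ and $1/\varepsilon$.

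By Lemma 2(2), all configurations in $C$ are inner. So $\sigma$ agrees with $\sigma_0$ when $|k|\ge H$, and the finite interval bounds can be taken to be at most $H$ in absolute value.

*Correctness.* Fix an initial configuration and a strategy of the opponent. Let $W_t$ and $Y_t$ be the values of $W$ and $Y$ at time $t$, frozen once the play stops. By Lemma 2(3) and Theorem 8(3), $(W_t)$ is a submartingale with values in $[0,1]$. At a final configuration, $W$ is the indicator of winning. If the protagonist wins infinite plays, the winning probability is therefore at least $\mathbb E[\lim_tW_t]\ge W_0$.

Otherwise, each step with $W_t>Y_t$ increases $W$ by at least $\gamma>0$ in expectation. Almost surely, there are finitely many such steps. Let $A_t$ be the event that $W_{t'}>Y_{t'}$ for some $t'\ge t$. Then $\mathbb P(A_t)\to0$.

Consider the strategy that follows $\sigma$ for $t$ steps and $\sigma_0$ afterwards. By Lemma 2(3), it wins with probability at least $\mathbb EY_t\ge W_0-\mathbb P(A_t)$. It agrees with $\sigma$ on all plays outside $A_t$. Hence $\sigma$ wins with probability at least $W_0-2\,\mathbb P(A_t)$, and we let $t\to\infty$. ∎

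For OC-MDPs and these objectives, Theorem 9 shows that the parameterised realisability problem of [1] captures unrestricted synthesis up to $\varepsilon$. If some strategy achieves probability $\theta$, then the instance with threshold $\theta-\varepsilon$ is positive for pure strategies, with parameters whose encoding is polynomial in the input and $1/\varepsilon$.

## 7 Approximating values

We now use the compressed functions themselves as certificates. Their arcs may have irrational parameters, so we replace them by polynomials. The gain $\gamma$ of Lemma 3 absorbs the rounding errors of both players.

When $r=\infty$, the verifier also needs $\nu$. It is given an optimal counter-oblivious strategy for each player in the limit game, computes what each guarantees, and checks that the two guarantees match. Each guarantee is determined by the value of a finite MDP. For reachability, this is a linear program. For the $\liminf$ condition and its complement, it is the maximal probability of reaching an end component in which the condition can be enforced almost surely. These end components can be identified in polynomial time, also with binary weights [2].

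**Theorem 10.** Consider inputs consisting of a game and an objective as in Theorem 9, a configuration in binary, and $1/\varepsilon$ in unary. There is a polynomial-time verifier such that every input has an accepted certificate of polynomial size, and every accepted certificate yields a rational within $\varepsilon$ of the value. In particular, distinguishing $\mathrm{Val}\ge\theta+\varepsilon$ from $\mathrm{Val}\le\theta-\varepsilon$ is a promise problem in $\mathsf{NP}\cap\mathsf{coNP}$.

*Proof.* It suffices to achieve error $77\varepsilon$. Let player 1 be the one who loses infinite plays, and player 2 the other. We index values and operators by the player and use the original sign of the counter for both.

Let $Y_1,Y_2$ be the piecewise constant baselines of Lemma 2, and let $\gamma\le\varepsilon$ be as in Lemma 3. The verifier can compute all of these. As in the proof of Theorem 9, there are functions $W_1,W_2$ such that:

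- $\mathrm{Val}_i-25\varepsilon\le W_i\le\mathrm{Val}_i$, and $W_i=Y_i$ outside the inner configurations;
- $W_1+\gamma\le\mathsf B_1W_1$ where $W_1>Y_1$, and $W_2\le\mathsf B_2W_2$ where $W_2>Y_2$;
- each $W_i(q,\cdot)$ consists of polynomially many constant pieces and pieces of patches.

*The certificate.* It describes two functions $f_1,f_2$ that equal $Y_1,Y_2$ outside the inner configurations. On the inner configurations, each $f_i(q,\cdot)$ is given by a list of intervals and rational polynomials. The verifier checks at every inner configuration that:

1. $f_1\le Y_1+\varepsilon$ or $f_1<\mathsf B_1f_1$;
2. $f_2\le Y_2+\varepsilon$ or $f_2<\mathsf B_2f_2+\gamma$;
3. $f_2+Y_1\le1+\varepsilon$ and $f_1+f_2\ge1-51\varepsilon$.

The interval bounds and their shifts by the weights cut the counter range into polynomially many intervals. On each of them, the conditions are Boolean combinations of univariate polynomial inequalities. Real root isolation checks them at all integers in polynomial time. The verifier outputs $f_1$ at the input configuration, or $1-f_1$ for player 2.

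*Completeness.* A piece of a patch has the form
$$u_0+\kappa+z+(b+\lambda z)\sum_{m\ge1}\frac{\lambda^{m-1}s^m}{m!},$$
where $s$ is an affine function of the counter, $|s|,|\lambda s|\le1$, and $z,\ b+\lambda z=O(1)$. Truncating after $O(\log(1/\gamma))$ terms and rounding the coefficients approximates it within $\gamma/3$ by a rational polynomial of polynomial size. We obtain functions $f_i$ with $|f_i-W_i|\le\gamma/3$, and they satisfy Conditions 1–3.

*Soundness.* Suppose that $f_1-\mathrm{Val}_1$ exceeds $\varepsilon$ somewhere. It then attains its maximum at an inner configuration. There, $f_1<\mathsf B_1f_1$ by Condition 1, and $\mathrm{Val}_1=\mathsf B_1\mathrm{Val}_1$. This is impossible, since $\mathsf B_1f_1-\mathsf B_1\mathrm{Val}_1\le\max(f_1-\mathrm{Val}_1)$. So $f_1\le\mathrm{Val}_1+\varepsilon$.

Suppose next that $f_2+W_1$ exceeds $1+\varepsilon$ somewhere. It also attains its maximum at an inner configuration. There, $f_2>Y_2+\varepsilon$ because $Y_2+W_1\le1$, and $W_1>Y_1$ by Condition 3. Hence, at this configuration,
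$$f_2+W_1<\mathsf B_2f_2+\mathsf B_1W_1\le\max(f_2+W_1).$$
The last inequality holds because one operator maximises and the other minimises over the same actions. This is again impossible.

Thus $f_2\le1+\varepsilon-W_1\le\mathrm{Val}_2+26\varepsilon$. By Condition 3, $f_1\ge\mathrm{Val}_1-77\varepsilon$ at inner configurations. At all other configurations, $f_1=Y_1\ge\mathrm{Val}_1-\varepsilon$. ∎
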